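\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp conditions for linear inviscid damping]{Sharp conditions for linear inviscid damping in Gevrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monotone shear flows $b$ in a finite channel for which linear inviscid damping holds in Gevrey spaces, up to finitely many modes. In Gevrey-2 and smaller classes it is necessary and sufficient that $b''$ be as regular as the data and vanish to infinite order at the walls. No spectral assumption is needed. In every larger Gevrey class this is false, as there are flows with infinitely many unstable eigenvalues. We also show that embedded eigenvalues are the exact obstruction to estimates without loss of regularity.
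\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main equations}
Let $b\in C^\infty([0,1])$ satisfy $b'>0$ on $[0,1]$. The linearization of the two dimensional Euler equation at the shear flow $(b(y),0)$ in $\T\times[0,1]$ is
\begin{equation}\label{main}
\partial_t\omega+b\,\partial_x\omega-b''\partial_x\psi=0,\qquad \Delta\psi=\omega,\qquad \psi|_{y=0,1}=0 .
\end{equation}
We allow complex valued solutions. The average of $\omega$ in $x$ is conserved, and we take it to be zero. The $k$-th Fourier mode evolves by $e^{-iktL_k}$, where
\[
L_kh:=bh-b''(\partial_y^2-k^2)^{-1}h,\qquad h\in L^2(0,1),
\]
and the inverse has Dirichlet conditions. An eigenvalue of $L_k$ is \emph{embedded} if it lies in $I:=[\lv,\uv]:=[b(0),b(1)]$.

Regularity is measured in the variables $z=x-tv$, $v=b(y)$. We write
\[
f(t,z,v):=\omega(t,x,y),\quad \phi(t,z,v):=\psi(t,x,y),\quad B(v):=b'(y),\quad \beta(v):=b''(y),
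\]
and call $f$ the profile. We ask for which $b$, and for which data $f_0=f(0)$, the profile stays bounded in a Gevrey space as $t\to\infty$.

\subsection{The linear inviscid damping}
The spectrum of $L_k$ is a classical subject, see Faddeev \cite{Fad}, Stepin \cite{Ste} and Lin \cite{Lin}. In Sobolev spaces, Wei, Zhang and Zhao \cite{WZZ} proved the optimal decay of the velocity for monotone flows without embedded eigenvalues. Zillinger \cite{Z1} discovered that the walls can destroy higher regularity of the profile, and Jia \cite{J2} computed their contribution to the stream function. For non-monotone flows we refer to Beekie, Chen and Jia \cite{BCJ} and the references there.

Less is known when there are embedded eigenvalues. Eigenfunction expansions that allow them appear in \cite{Ste}. Ren and Zhang \cite{RZ} proved damping modulo the neutral mode for $b=\tanh y$ on the line. Li, Ren, Wang and Zhang \cite{LRWZ} showed that an embedded eigenvalue produces unbounded amplification in $L^2$, and linear growth if it is multiple.

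\subsection{Gevrey regularity and the nonlinear problem}
Gevrey spaces are the setting of the nonlinear damping theorem of Bedrossian and Masmoudi \cite{BM} for the Couette flow. With general flows in view, Jia \cite{J1} proved that the profile of \eqref{main} is bounded and scatters for the Fourier weight $e^{\lambda\langle k,\xi\rangle^s}$, $0<s<1$, once the discrete modes are removed. He assumed that

\smallskip
(1) $b''$ and the data are supported away from the walls;

(2) $b$ is Gevrey regular with the larger exponent $(1+s)/2$;

(3) there are no embedded eigenvalues.
\smallskip

\noindent He also suggested \cite[Remark 1.2]{J1} that $b''$ and the data must at least vanish to infinite order at the walls.

Zillinger \cite{Z2} showed, under a smallness condition on $b''$ and with a loss in the radius $\lambda$, that such vanishing suffices and that $b$ may lie in the class of the data. The nonlinear theorems of Ionescu and Jia \cite{IJ} and of Masmoudi and Zhao \cite{MZ} keep (1) and (3). Recently He, Iyer and Zhao \cite{HIZ} treated nonlinear perturbations of the Couette flow that vanish to infinite order at the walls. They point out that weakening the support condition on $b''$ would require new operator estimates.

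\subsection{The main results}
We find the conditions that should replace (1)--(3). Fix $s\in(0,1)$. For $\lambda>0$ and a smooth function $g$ on $\T\times I$ or on $I$, set
\begin{equation}\label{norm}
\|g\|_\lambda^2:=\sum_{n\ge0}m_n^2\|\nabla^ng\|_{L^2}^2,\qquad m_n:=\frac{(\lambda s)^{n/s}(n+1)^{\frac1{2s}-\frac14}}{(n!)^{1/s}},
\end{equation}
where $\nabla^ng$ is the full array of derivatives of order $n$. Let $\G^\lambda$ be the corresponding space, and let $\G^{\lambda-}:=\bigcap_{\mu<\lambda}\G^\mu$. A function is \emph{flat} if it vanishes to infinite order at both walls, and the subscript $0$ denotes the subspace of flat functions. For flat $g$, extended by zero, $\|g\|_\lambda$ is comparable to the norm $\|e^{\lambda\langle k,\xi\rangle^s}\widetilde g\|_{L^2}$ of \cite{J1}, see \eqref{ML}.

We use three linear spaces of data:
\begin{itemize}
\item $\mathcal X$ consists of the $f_0\in\G_0^{\lambda-}(\T\times I)$ with zero average in $z$;
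\item $\mathcal S$ consists of the $f_0\in\mathcal X$ such that $\sup_{t\ge0}\|f(t)\|_\mu<\infty$ for every $\mu<\lambda$;
\item $\mathcal E$ is the span of the unstable and neutral modes $e^{ikz}h$, where $k\ne0$, $k\im c\ge0$ and $(L_k-c)^jh=0$ for some $j$.
\end{itemize}

\begin{theorem}\label{T1}
Let $b\in C^\infty([0,1])$, $b'>0$, and $\lambda>0$.

(i) If $1/2\le s<1$, then $\mathcal S$ has finite codimension in $\mathcal X$ if and only if $\beta\in\G_0^{\lambda-}$.

(ii) If $0<s<1/2$, then $\mathcal S$ has finite codimension if and only if $\beta\in\G_0^{\lambda-}$ and $\dim\mathcal E<\infty$. The last condition cannot be omitted. There are flows arbitrarily close to $b(y)=y$ in $C^1$, with $b''\in C_c^\infty(0,1)$ and $\beta\in\G_0^\lambda$ for every $\lambda$, such that $L_1$ has infinitely many eigenvalues with $\im c>0$.

(iii) Whenever the codimension is finite, $\mathcal X=\mathcal E\oplus\mathcal S$. If $f_0\in\mathcal S$ and $0<\nu<\mu<\mu'<\lambda$, then $f(t)$ converges in $\G^\mu$ to a limit $f_\infty$, and for $t\geq0$
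\begin{gather}
\|f(t)\|_\mu+\sum_{i+j=2}\big\|\partial_z^i(\partial_v-t\partial_z)^j\phi(t)\big\|_\mu\lesssim\|f_0\|_{\mu'},\label{U1}\\
\langle t\rangle^2\|\partial_z^2\phi(t)\|_\nu+\langle t\rangle\|f(t)-f_\infty\|_\nu\lesssim\|f_0\|_{\mu'}.\label{U2}
\end{gather}
\end{theorem}

The next theorem decides when the arbitrarily small loss $\mu<\mu'$ can be avoided.

\begin{theorem}\label{T2}
Let $0<s<1$ and $\beta\in\G_0^\lambda$. The bound $\sup_{t\ge0}\|f(t)\|_\lambda\lesssim\|f_0\|_\lambda$ holds on some subspace of finite codimension in $\mathcal X\cap\G^\lambda$ if and only if no $L_k$ has an embedded eigenvalue. In that case $\dim\mathcal E<\infty$, and Theorem \ref{T1}(iii) holds with $\mu=\mu'=\lambda$ for $f_0\in\mathcal S\cap\G^\lambda$.
\end{theorem}

The conditions at the walls are needed already for Sobolev bounds on individual solutions. This confirms the suggestion in \cite{J1}.

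\begin{theorem}\label{T3}
Let $b\in C^\infty([0,1])$, $b'>0$. Suppose that a nonzero smooth solution of \eqref{main} satisfies $\sup_{t\ge0}\|f(t)\|_{H^n(\T\times I)}<\infty$ for every $n$.

(i) If $f_0$ vanishes near one wall, then $b''$ vanishes to infinite order at that wall.

(ii) If $b''$ is flat and not identically zero, then $f_0$ is flat.
\end{theorem}

\begin{remark}
Theorem \ref{T2} contains the main theorem of \cite{J1}. To recover the pointwise bound stated there, let $\Psi$ be the cutoff of \cite{J1} and $F=(\partial_z^2+(\partial_v-t\partial_z)^2)(\Psi\phi)$. By \eqref{U1}, $\|F\|_\lambda\lesssim\|f_0\|_\lambda$. Since $F=\Psi_0F$ for another Gevrey cutoff $\Psi_0$, the Cauchy--Schwarz inequality gives $|\widetilde F(t,k,\xi)|\lesssim e^{-\lambda\langle k,\xi\rangle^s}\|f_0\|_\lambda$.

Note also that $\mathcal E$ depends only on $b$, and that $(1+s)/2>1/2$. Hence (1) and (2) alone imply Theorem \ref{T1}(iii), for every $s\in(0,1)$. Embedded eigenvalues of arbitrarily high multiplicity do occur under (1) and (2), see Remark \ref{mult}.
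\end{remark}

\subsection{Main ideas of the proof}
We commute the equation with $X=\partial_v+ikt$ and sum the resulting Sobolev estimates, as in \cite{Z2}; see also the vector field method of \cite{WZZhu}. The functions $X^n\psi$ do not vanish at the walls. We observe that the boundary terms in their energy identity nevertheless cancel exactly. This settles large $k$.

For the remaining $k$ we prescribe both $\psi$ and $\partial_y\psi$ at the lower wall, and nothing at the upper one. A Carleman weight makes this problem perturbative for every $b$. It differs from the true problem by an operator of rank one, so we are left with a scalar Volterra equation, like the one in the theory of Landau damping \cite{MV}.

The symbol $D$ of that equation is the classical Wronskian of the Rayleigh equation. It is holomorphic in a half plane, and our estimates show that it is Gevrey up to the boundary. For $s\ge1/2$ such a function has finitely many zeros. Pavlov \cite{Pav} used this principle, and proved it sharp, for non-selfadjoint Schr\"odinger operators. To prove sharpness here we show that $D$ can be prescribed. The flows that realize it are thin layer perturbations of the Couette flow, with the scaling of \cite{LZ,SZ}.

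\subsection{Organization and notations}
\begin{itemize}
\item Section \ref{gev} contains the Gevrey bounds for one Fourier mode.
\item Section \ref{disp} derives the scalar equation and studies the zeros of $D$.
\item Section \ref{nec} proves Theorem \ref{T3} and the necessity of the condition on $\beta$.
\item Section \ref{inv} constructs flows with a prescribed $D$.
\item Section \ref{proofs} proves Theorems \ref{T1} and \ref{T2}.
\item The appendix collects the facts on Gevrey spaces that we use.
\end{itemize}
We regard functions of $y$ as functions of $v$ and conversely, and put $y_c:=b^{-1}(c)$. The open upper and lower half planes are $\C_\pm$. We write $\widetilde u$ for the Fourier transform, $\widehat u(c):=\int_0^\infty e^{ic\tau}u(\tau)\,d\tau$, and $L^2_\lambda:=L^2(\R_+,e^{2\lambda\tau^s}d\tau)$. For nonnegative sequences we set $E_n^*:=E_n+E_{n+1}+E_{n+2}$ and
\[
|E|_\lambda:=\|(m_nE_n)\|_{\ell^2},\qquad [\alpha,E]_n:=\sum_{j=1}^n\binom nj\min\big\{\alpha_j^*E_{n-j},\,\alpha_jE_{n-j}^*\big\}.
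\]

\section{Gevrey bounds for a single mode}\label{gev}

In the time $\tau=kt$, a mode $k\geq1$ of \eqref{main} satisfies
\begin{equation}\label{mode}
(\partial_\tau+iv)\omega=i\beta\psi,\qquad \Delta_k\psi=\omega,\qquad \omega(0)=\omega_0,
\end{equation}
where $\Delta_k:=\partial_y^2-k^2=\partial_vB^2\partial_v-\beta\partial_v-k^2$ and $(B^2)'=2\beta$. Its profile is $f=e^{i\tau v}\omega$.

In this section $\beta,\omega_0\in\G_0^\lambda(I)$, and $(\omega,\psi)$ is any smooth solution of \eqref{mode} on $[0,\infty)\times I$. Then $\omega(\tau)$ is flat for all $\tau$. We allow complex $k$ and any channel width $\int_IB^{-1}dv$, and we impose no boundary condition unless stated. Constants depend only on $s,\lambda,|I|$ and on upper bounds for $\|\beta\|_\lambda$, $B$ and $1/B$.

Let $X:=\partial_v+i\tau=e^{-i\tau v}\partial_ve^{i\tau v}$. It commutes with $\partial_v$ and with $\partial_\tau+iv$, and
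\begin{equation}\label{Sob}
\|u\|_{L^\infty(I)}\lesssim\|u\|_{L^2(I)}+\|Xu\|_{L^2(I)}.
\end{equation}
Let $\psi^n$ be the array obtained by applying to $\psi$ all $2^n$ words of length $n$ in $ik$ and $X$, with the Euclidean norm. Define $\omega^n$ likewise. For integer $k$ we have $|\omega^n|=|\nabla^n(e^{ikz}f)|$. The Leibniz rule gives
\begin{align}
(\partial_\tau+iv)\omega^n&=i\beta\psi^n+i\sum_{j=1}^n\binom nj\beta^{(j)}\psi^{n-j},\label{C1}\\
\Delta_k\psi^n&=\omega^n-\sum_{j=1}^n\binom nj\mathcal C_j\psi^{n-j},\qquad \mathcal C_ju:=2\partial_v(\beta^{(j-1)}\partial_vu)-\beta^{(j)}\partial_vu.\label{C2}
\end{align}
Here $\binom nj$ stands for a sum of that many copies of the array that follows, each padded with zeros. We put $\alpha_0:=0$ and $\alpha_j:=\|\beta^{(j-1)}\|_{L^2}+\|\beta^{(j)}\|_{L^2}$, so that $|\alpha|_\lambda\lesssim1$.

For $M\ge1$ let
\[
\|u\|_{H^1_M}:=M\|u\|_{L^2(I)}+\|u'\|_{L^2(I)},\qquad \|u\|_{H^{-1}_M}:=\big\|(M^2+\xi^2)^{-1/2}\widetilde{u\mathbf 1_I}\big\|_{L^2(\R)} .
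\]
Extension by reflection shows that the second norm is comparable to the dual of the first, uniformly in $M$. In particular, using $y$ in place of $v$ changes both by bounded factors. We also write $\|u\|_{H^2_k}:=k\|u\|_{H^1_k}+\|u''\|_{L^2}$.

\subsection{The elliptic estimates}

\begin{lemma}\label{ell}
At either wall, with $\kappa:=k/B$,
\begin{equation}\label{wall}
|(\partial_y\pm k)\psi^n|=\big(|k|^2+|i\tau\pm\kappa|^2\big)^{n/2}\,|(\partial_y\pm k)\psi|.
\end{equation}
If $k\ge1$ is real and $\psi$ vanishes at both walls, then uniformly in $k,n,\tau$,
\begin{gather}
\|\psi^n\|_{H^1_k}\lesssim\|\Delta_k\psi^n\|_{H^{-1}_k},\label{E1}\\
\sum_nm_n^2\|\psi^n\|^2_{H^2_k}\lesssim\sum_nm_n^2\|\omega^n\|_{L^2}^2.\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
The functions $P_\pm=(\partial_y\pm k)\psi$ satisfy $(B\partial_v\mp k)P_\pm=\omega$. Both $\omega$ and $B'=\beta/B$ are flat. On the level of Taylor series at a wall, therefore, $B$ is constant, $X$ commutes with $\partial_y$, and $XP_\pm=(i\tau\pm\kappa)P_\pm$. This proves \eqref{wall}.

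If $k$ is real and $\psi$ vanishes at the wall, the right side of \eqref{wall} is the same for both signs. Hence $\re(\partial_y\psi^n\cdot\overline{\psi^n})=0$ at both walls, and
\[
\int|\partial_y\psi^n|^2+k^2|\psi^n|^2\,dy=-\re\int\Delta_k\psi^n\cdot\overline{\psi^n}\,dy.
\]
This gives \eqref{E1}, and then $E_n:=\|\psi^n\|_{H^2_k}\lesssim\|\Delta_k\psi^n\|_{L^2}$. In $\mathcal C_j\psi^l$ we may put either factor in $L^\infty$. By \eqref{Sob} this yields $\|\mathcal C_j\psi^l\|_{L^2}\lesssim\min\{\alpha_j^*E_l,\alpha_jE_l^*\}$. Thus $E_n\lesssim\|\omega^n\|_{L^2}+[\alpha,E]_n$ by \eqref{C2}, and Lemma \ref{sum} gives \eqref{E2}.
\end{proof}

\subsection{The main estimate}
Set $\mathcal N_\lambda(\omega)^2:=\sum_nm_n^2\sup_{\tau\ge0}\|\omega^n(\tau)\|^2_{L^2}$. Let $\Gamma_-(\tau)$ and $\Gamma_+(\tau)$ be the values of $(\psi,\partial_y\psi)$ at the lower and the upper wall.

\begin{proposition}\label{key}
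(a) There is $k_0$, independent of $\lambda$, with the following property. If $k\ge k_0$ is an integer and $\psi$ vanishes at both walls, then $\mathcal N_\lambda(\omega)\lesssim\|e^{ikz}\omega_0\|_\lambda$, uniformly in $k$.

(b) If $k\in\C$, $|k|\ge1$ and $\Gamma_-\in L^2_\lambda$, then
\[
\mathcal N_\lambda(\omega)+\|\Gamma_+\|_{L^2_\lambda}\lesssim_{|k|}\|\omega_0\|_\lambda+\|\Gamma_-\|_{L^2_\lambda}.
\]

In both cases $f(\tau)$ converges in $\G^\lambda$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
In case (a) let $M=k$ and $w=1$. In case (b) let $w=e^{-My}$, where $M\ge2|k|$ will be chosen large. Time norms are taken on $[0,T]$, where they are finite, and no constant depends on $T$. Define
\[
E_n:=\|w\omega^n\|_{L^\infty L^2}+M^{1/2}\|w\psi^n\|_{L^2H^1_M}+M^{1/2}\|w\Delta_k\psi^n\|_{L^2H^{-1}_M}.
\]

{\bf Step 1} Suppose that $(\partial_\tau+iv)u=F_1+F_2$ and that $F_1$ vanishes at the walls. We claim that
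\begin{equation}\label{tr}
\|u\|_{L^\infty L^2}+M^{1/2}\|u\|_{L^2H^{-1}_M}\lesssim\|u(0)\|_{L^2}+M^{-1/2}\|F_1\|_{L^2H^1_M}+\|F_2\|_{L^1L^2}.
\end{equation}
Extend all functions by zero outside $I$. Then
\[
Q(\xi):=\sup_\tau|\widetilde u(\tau,\xi-\tau)|\le|\widetilde u(0,\xi)|+\int_0^T\big(|\widetilde{F_1}|+|\widetilde{F_2}|\big)(\tau,\xi-\tau)\,d\tau .
\]
Since $\int_\R(M^2+(\xi-\tau)^2)^{-1}d\tau=\pi/M$, the Cauchy--Schwarz and Minkowski inequalities bound $\|Q\|_{L^2}$ by the right side of \eqref{tr}. The same integral bounds the left side by $C\|Q\|_{L^2}$.

{\bf Step 2} We next show that, with $C$ independent of $M$ and $n$,
\begin{equation}\label{Carl}
\|w\psi^n\|_{H^1_M}\le C\|w\Delta_k\psi^n\|_{H^{-1}_M}+C_M\gamma_n(\tau),
\end{equation}
where $\gamma_n=0$ in case (a) and $\gamma_n=(\tau+C|k|)^n|\Gamma_-(\tau)|$ in case (b). Case (a) is \eqref{E1}. In case (b), subtract from $\psi^n$ the solution of $\Delta_ku=0$ with the same Cauchy data at $y=0$. By \eqref{wall} that solution contributes $C_M\gamma_n$. The remainder, multiplied by $w$, is the convolution in $y$ of the zero extension of $w\Delta_k\psi^n$ with $e^{-My}k^{-1}\sinh(ky)\mathbf 1_{y>0}$. This kernel has Fourier transform $((M+i\xi)^2-k^2)^{-1}$, of modulus at most $\frac43(M^2+\xi^2)^{-1}$. So \eqref{Carl} holds.

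{\bf Step 3} Multiply \eqref{C1} by $w$, which commutes with $\partial_\tau+iv$. Apply \eqref{tr}, and then \eqref{C2} and \eqref{Carl}. The term $i\beta w\psi^n$ contributes at most
\[
CM^{-1/2}\|\beta w\psi^n\|_{L^2H^1_M}\le C_1M^{-1}E_n
\]
to the bound for $E_n$, where $C_1$ is independent of $M,n,\lambda$. We absorb it by taking $k_0\ge2C_1$ in case (a), and by fixing $M\ge2C_1$ in case (b). From now on $w^{\pm1}$ is a bounded multiplier in all our norms, and we drop it. We obtain
\begin{equation}\label{En}
E_n\lesssim\|\omega^n(0)\|_{L^2}+\|\gamma_n\|_{L^2}+\sum_{j=1}^n\binom nj(T_{j,n-j}+U_{j,n-j}),
\end{equation}
where
\[
T_{j,l}:=\min\big\{M^{-1/2}\|\beta^{(j)}\psi^l\|_{L^2H^1_M},\,\|\beta^{(j)}\psi^l\|_{L^1L^2}\big\},\qquad U_{j,l}:=M^{1/2}\|\mathcal C_j\psi^l\|_{L^2H^{-1}_M}.
\]

As $\beta$ is flat, $U_{j,l}\lesssim M^{1/2}\|(|\beta^{(j-1)}|+|\beta^{(j)}|)\partial_v\psi^l\|_{L^2L^2}$. Putting the derivatives of $\beta$ in $L^\infty$ gives $T_{j,l}+U_{j,l}\lesssim\alpha_j^*E_l$. Putting them in $L^2$ and using \eqref{Sob} gives
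\[
U_{j,l}\lesssim\alpha_j(E_l+E_{l+1}),\qquad T_{j,l}\lesssim\alpha_j\big(\|\psi^l\|_{L^1L^2}+\|\psi^{l+1}\|_{L^1L^2}\big).
\]
The identity $i\tau\psi^l=X\psi^l-\partial_v\psi^l$ shows that
\begin{equation}\label{L1}
\|\psi^l\|_{L^1L^2}\lesssim\|\langle\tau\rangle\psi^l\|_{L^2L^2}\lesssim E_l+E_{l+1}.
\end{equation}
Hence the sum in \eqref{En} is at most $C[\alpha,E]_n$. By Lemma \ref{sum} and \eqref{ML}, $|E|_\lambda$ is bounded by the right side claimed in (a) or (b). Letting $T\to\infty$ bounds $\mathcal N_\lambda(\omega)$.

{\bf Step 4} In case (b), integrate $\partial_y(e^{\mp ky}(\partial_y\pm k)\psi^n)=e^{\mp ky}\Delta_k\psi^n$ across the channel. This bounds the $L^2_\tau$ norm of $(\partial_y\pm k)\psi^n$ at the upper wall by $C(E_n+\|\gamma_n\|_{L^2})$. Summing in $n$, with \eqref{wall} and \eqref{ML}, gives the bound for $\Gamma_+$.

Finally, \eqref{C1} and \eqref{L1} show that $\partial_\tau\partial_v^nf\in L^1L^2$. So each $\partial_v^nf$ converges in $L^2$. Since $\mathcal N_\lambda(\omega)<\infty$, dominated convergence gives convergence in $\G^\lambda$.
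\end{proof}

\section{The dispersion function}\label{disp}

Fix an integer $k\ge1$. In the first two subsections $b$ is any smooth function with $b'>0$.

\subsection{Elementary properties of the Rayleigh equation}
For $y'\le y$ and $c\notin[b(y'),b(y)]$, let $\Phi(y',y,c)$ be the value at $y$ of the solution of
\begin{equation}\label{Ray}
(b-c)(u''-k^2u)-b''u=0
\end{equation}
with $u(y')=0$, $u'(y')=1$. It is holomorphic in $c$, and it solves \eqref{Ray} in $y'$ as well. Versions of the following facts are well known \cite{Fad,Ste,WZZ}.

\begin{lemma}\label{Phi}
$\Phi$ extends continuously to $\{y'\le y\}\times\overline{\C_\pm}$ for each sign, and depends continuously on $b\in C^3$. For real $c$, taking the limit from $\C_+$,
\begin{alignat}{2}
\Phi(y',y,c)&\ge\frac{b(y)-b(y')}{\max b'}&&\text{if }c\notin(b(y'),b(y)),\label{pos}\\
\im\big(\overline\Phi\,\partial_y\Phi\big)(0,y,c)&=\pi\frac{\beta(c)}{B(c)}\Phi(0,y_c,c)^2\qquad&&\text{if }\lv<c<b(y).\label{flux}
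\end{alignat}
\end{lemma}

\begin{proof}
Put $p=1/B$, $v=b(y)$, $v'=b(y')$. For $k=0$ the solution is
\begin{align*}
\Phi_0&=(v-c)(v'-c)\int_{v'}^v\frac{p(r)\,dr}{(r-c)^2}\\
&=(v-c)p(v')-(v'-c)p(v)+(v-c)(v'-c)\Big\{\big[p'\log(r-c)\big]_{v'}^v-\int_{v'}^vp''\log(r-c)\,dr\Big\}.
\end{align*}
The first expression satisfies \eqref{pos}, and the second has the stated continuity. Both properties pass to $\Phi$ through the Neumann series of the Volterra equation
\[
\Phi(y',y,c)=\Phi_0(y',y,c)+k^2\int_{y'}^y\Phi_0(y'',y,c)\Phi(y',y'',c)\,dy''.
\]
At $c+i\epsilon$, the left side of \eqref{flux} equals $\int_0^y\epsilon((b-c)^2+\epsilon^2)^{-1}b''|\Phi|^2$, by \eqref{Ray}. Let $\epsilon\to0+$.
\end{proof}

\subsection{Reduction to a scalar equation}
Define
\[
e_k(y):=\frac{\sinh ky}k,\quad Vh(y):=\int_0^ye_k(y-y')h(y')\,dy',\quad \ell(h):=\frac{Vh(1)}{e_k(1)},\quad g:=b''e_k.
\]
The Dirichlet solution of $\Delta_k\psi=h$ is $Vh-\ell(h)e_k$. Therefore
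\[
L_kh=L^0h+\ell(h)g,\qquad L^0:=b-b''V.
\]
Both operators are bounded on every $H^n$. For $\omega=e^{-i\tau L_k}\omega_0$ put $\rho(\tau):=\ell(\omega(\tau))=-\partial_y\psi(\tau,0)$. Duhamel's formula gives
\begin{equation}\label{Vol}
\rho+K*\rho=\rho_0\quad\text{on }\R_+,\qquad K(\tau):=i\ell(e^{-i\tau L^0}g),\quad\rho_0(\tau):=\ell(e^{-i\tau L^0}\omega_0).
\end{equation}

For $c\notin I$ the operator $L^0-c$ is invertible. The function $\Theta^0:=V(L^0-c)^{-1}\omega_0$ solves \eqref{Ray} with right side $\omega_0$ and zero Cauchy data at $y=0$. Similarly $e_k+V(L^0-c)^{-1}g=\Phi(0,\cdot,c)$. So for large $\im c$,
\begin{gather}
i\widehat{\rho_0}(c)=\ell((L^0-c)^{-1}\omega_0)=\frac{\Theta^0(1,c)}{e_k(1)},\qquad \Theta^0(1,c)=\int_0^1\Phi(y,1,c)\frac{\omega_0}{b-c}\,dy,\label{N}\\
D(c):=1+\widehat K(c)=1+\ell((L^0-c)^{-1}g)=\frac{\Phi(0,1,c)}{e_k(1)}.\label{D}
\end{gather}
We call $D=D_k$ the dispersion function.

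\subsection{Zeros of the dispersion function}
Suppose now that $\beta,\omega_0\in\G_0^\mu$. Then $g\in\G_0^\mu$ by Lemma \ref{alg}. The group $e^{-i\tau L^0}$ solves \eqref{mode} with $\Gamma_-=0$, so Proposition \ref{key}(b) gives
\begin{equation}\label{K}
K\in L^2_\mu,\qquad\|\rho_0\|_{L^2_\mu}\lesssim\|\omega_0\|_\mu .
\end{equation}
Thus $D$ and $\widehat{\rho_0}$ are holomorphic in $\C_+$, where \eqref{N}--\eqref{D} hold. They are bounded and smooth on $\overline{\C_+}$, and $D\to1$ at infinity. Let $N_k\le\infty$ be the number of zeros of $D$ in $\overline{\C_+}$, counted with their orders of vanishing.

\begin{lemma}\label{zeros}
Let $\beta\in\G_0^{\lambda-}$.

(a) Every generalized eigenfunction of $L_k$ lies in $\G_0^{\lambda-}$. If $c$ is an embedded eigenvalue, then $\beta(c)=D(c)=0$.

(b) The real zeros of $D$ lie in $(\lv,\uv)$. If $D$ vanishes to order at least $m\geq1$ at $c_*\in\overline{\C_+}$, then $\dim\ker(L_k-c_*)^m\ge m$.

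(c) If $s\ge1/2$, or if $L_k$ has no embedded eigenvalue, then $N_k<\infty$.
\end{lemma}

\begin{proof}
(a) Let $c\in(\lv,\uv)$ be an eigenvalue, and let $\psi\in H^2$ be the stream function of an eigenfunction. It is a multiple of $\Phi(0,\cdot,c)$ on $[0,y_c]$ and of $\Phi(\cdot,1,c)$ on $[y_c,1]$. So $\psi(y_c)\ne0$ by \eqref{pos}. Since $\beta\psi/(v-c)\in L^2$, we get $\beta(c)=0$. At the endpoints of $I$ this holds by flatness.

It follows that $b''/(b-c-i\epsilon)$ converges boundedly almost everywhere to the smooth function $b''/(b-c)$. Hence $\Phi(\cdot,\cdot,c+i\epsilon)$ converges in $C^1$ to the real fundamental solution of the limiting regular equation. That equation has the Dirichlet solution $\psi$, so $D(c)=0$.

Now let $c$ be any eigenvalue and $(L_k-c)h=h_1\in\G_0^{\lambda-}$, with $h\in L^2$. The stream function of $h$ satisfies
\[
\Delta_k\psi=h=\frac\beta{v-c}\psi+\frac{h_1}{v-c}.
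\]
If $c\in I$, then $h\in L^2$ forces $h_1(c)=0$. In all cases both quotients are in $\G_0^{\lambda-}$, and Lemma \ref{alg} gives $h\in\G_0^{\lambda-}$. Induction along Jordan chains proves (a).

(b) The first assertion follows from \eqref{pos}. If $c_*$ is real, then \eqref{flux} at $y=1$ and \eqref{pos} give $|\beta(c)|\lesssim|D(c)|$ near $c_*$. So $\beta$ and $g$ vanish there to order at least $m$. Put $h_{-1}=g$ and solve successively the Volterra equations
\[
h_j=\frac\beta{v-c_*}Vh_j+\frac{h_{j-1}}{v-c_*},\qquad0\le j<m.
\]
For real $c_*$, induction shows that $h_j$ vanishes there to order at least $m-1-j$, so all quotients are smooth. By Lemma \ref{alg}, $h_j\in\G_0^{\lambda-}$. Since $(L^0-c_*)h_j=h_{j-1}$, we have for $c\in\C_+$
\[
D(c)=1+\sum_{j<m}(c-c_*)^j\ell(h_j)+(c-c_*)^m\ell((L^0-c)^{-1}h_{m-1}).
\]
The last factor is bounded, by \eqref{N} and \eqref{K}. Therefore $\ell(h_0)=-1$, and $\ell(h_j)=0$ for $0<j<m$. This says that $h_0,\dots,h_{m-1}$ is a Jordan chain of $L_k$.

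(c) Suppose $N_k=\infty$. Since $D\to1$ at infinity, some real point $c_*$ is a limit of zeros or a zero of infinite order. By (b) it is an embedded eigenvalue. In either case the Taylor series of $D$ at $c_*$ vanishes. If $s\ge1/2$, then \eqref{K} gives $|D^{(n)}|\le C^{n+1}(n!)^2$, and Taylor's formula yields
\[
|D(c)|\le\inf_nC^{n+1}n!\,|c-c_*|^n\lesssim e^{-\delta/|c-c_*|}
\]
for some $\delta>0$. Then $\log|D|$ is not integrable near $c_*$ on the real line. This is impossible for a nonzero bounded holomorphic function in $\C_+$, see \cite{Koo}.
\end{proof}

\begin{lemma}\label{scalar}
Let $\beta,\omega_0\in\G_0^{\mu'}$ and $N_k<\infty$. Assume that $\widehat{\rho_0}$ vanishes at each zero of $D$ in $\overline{\C_+}$ to at least the same order. Then $\|\rho\|_{L^2_\mu}\lesssim\|\omega_0\|_{\mu'}$ for $\mu<\mu'$. If $D$ has no real zero, one may take $\mu=\mu'$.
\end{lemma}

\begin{proof}
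For $c_*\in\overline{\C_+}$ we have
\[
\frac{\widehat u(c)-\widehat u(c_*)}{c-c_*}=\widehat{u_1}(c),\qquad u_1(\tau):=i\int_\tau^\infty e^{ic_*(\tau'-\tau)}u(\tau')\,d\tau'.
\]
The map $u\mapsto u_1$ is bounded from $L^2_{\mu_1}$ to $L^2_{\mu_2}$ if $\mu_2<\mu_1$. If $\im c_*>0$ it is bounded on $L^2_{\mu_1}$, as the weight is increasing. Multiply the identity $D\widehat\rho=\widehat{\rho_0}$, valid for large $\im c$, by $(c+i)/(c-c_*)$ once for each of the $N_k$ zeros. This reduces us to \eqref{Vol} with $K\in L^2_\mu$, $\|\rho_0\|_{L^2_\mu}\lesssim\|\omega_0\|_{\mu'}$, and $1/D$ bounded on $\C_+$.

By the Paley--Wiener theorem, $\|u\|_{L^2(0,T)}\lesssim\|u+K*u\|_{L^2(0,T)}$, uniformly in $T$. Apply this to
\[
\tau^n\rho+K*(\tau^n\rho)=\tau^n\rho_0-\sum_{j=1}^n\binom nj(\tau^jK)*(\tau^{n-j}\rho).
\]
Let $E_n=\|\tau^n\rho\|_{L^2(0,T)}$ and $\alpha_j=\|\tau^jK\|_{L^2}$. Young's inequality and $\|u\|_{L^1}\lesssim\|\langle\tau\rangle u\|_{L^2}$ give $E_n\lesssim\|\tau^n\rho_0\|_{L^2}+[\alpha,E]_n$. Lemma \ref{sum} and \eqref{ML} finish the proof.
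\end{proof}

\section{Necessary conditions}\label{nec}

In this section $b$ is any smooth function with $b'>0$. The substitution $b\to-b(1-y)$, $\omega\to\overline{\omega(\tau,1-y)}$ preserves \eqref{mode} and exchanges the walls. So it is enough to study $y=0$.

\begin{lemma}\label{UC}
Let $\omega_0\not\equiv0$ be smooth and vanish near $y=0$. Then $\Theta^0(1,\cdot)$ is holomorphic near $\lv$ and is not identically zero there. Moreover $\rho\not\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{N}, $\Theta^0(1,\cdot)$ is holomorphic off $[b(y_0),\uv]$ for some $y_0>0$. By \eqref{Vol} it vanishes identically if $\rho\equiv0$. Suppose then that $\Theta^0(1,\cdot)\equiv0$. With $\Omega(y)=\int_0^y\omega_0$ we have
\[
\Theta^0(y,c)=(b(y)-c)\int_0^y\frac{\Omega\,dy'}{(b-c)^2}+k^2\int_0^y\Phi_0(y',y,c)\Theta^0(y',c)\,dy'.
\]
As in Lemma \ref{Phi}, $\Theta^0$ extends continuously to both closed half planes.

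For $c\in(\lv,\uv)$, the difference of the two boundary values vanishes on $[0,y_c]$. On $(y_c,1]$ it solves \eqref{Ray} and vanishes at $1$, so it is a multiple of $\Phi(\cdot,1,c)$. By continuity at $y_c$ and \eqref{pos}, the multiple is zero. Thus $\Theta^0(y,\cdot)$ is entire. It tends to zero at infinity, so $\Theta^0\equiv0$ and $\omega_0\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
It suffices to treat one nonzero mode, and by conjugation we may take $k\ge1$. For $c\in\C_+$ the function $h:=i\int_0^\infty e^{i(c-v)\tau}f(\tau)\,d\tau$ solves $(L_k-c)h=\omega_0$. Let $\Theta$ be its stream function, so that $b''\Theta=(b-c)h-\omega_0$. The integral of $e^{-i\tau v}f(\tau)$ against a test function in $C_c^\infty(0,1)$ decays faster than any power of $\tau$. Consequently
\begin{equation}\label{smooth}
\int\Theta(y,c)\chi(y)\,dy\ \text{ is smooth on }\overline{\C_+}\quad\text{for all }\chi\in C_c^\infty(\{0<y<1:b''\ne0\}).
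\end{equation}

(i) Let $\omega_0$ vanish on $[0,y_0]$, and suppose that some derivative of $b''$, of order $\geq0$, is nonzero at $0$. Pick $y_1\in(0,y_0)$ with $b''(y_1)\ne0$. Near $(y_1,\lv)$ the function $\Theta$ solves \eqref{Ray}, which is a regular equation there and is holomorphic in $c$. Take for $\chi$ a narrow bump at $y_1$, and also its derivative. The two integrals \eqref{smooth} are obtained from $(\Theta,\partial_y\Theta)(y_1,c)$ by an invertible holomorphic matrix. Hence $W(c):=\im(\overline\Theta\partial_y\Theta)(y_1,c)$ is smooth for real $c$ near $\lv$.

By \eqref{pos}, $\Phi(0,1,c)\ne0$ near $\lv$. On $[0,y_0]$ we therefore have
\[
\Theta(y,c)=-\frac{\Theta^0(1,c)}{\Phi(0,1,c)}\,\Phi(0,y,c).
\]
For $c<\lv$ the function $\Phi$ is real, so $W=0$. For $c>\lv$ close to $\lv$, \eqref{flux}, \eqref{pos} and Lemma \ref{UC} give
\[
|W(c)|\gtrsim|\beta(c)|\,(c-\lv)^2\,|\Theta^0(1,c)|^2\gtrsim(c-\lv)^r
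\]
for some finite $r$. This contradicts the smoothness of $W$.

(ii) Take a nonzero $\chi\ge0$ in \eqref{smooth}, and let $\chi_1$ be the Dirichlet solution of $\Delta_k\chi_1=\chi$. It has a simple zero at $y=0$, and
\[
\int\Theta\chi\,dy=\int h\chi_1\,dy=\int_I\frac{\omega_0\chi_1}{B\,(v-c)}\,dv+i\int_0^\infty\!\!\int_Ie^{i(c-v)\tau}(f(\tau)-\omega_0)\frac{\chi_1}B\,dv\,d\tau .
\]
Since $\beta$ is flat, so is $f(\tau)-\omega_0$, and the last term is smooth on $\overline{\C_+}$. Hence the Cauchy integral is smooth too. If $\omega_0\chi_1$ had a zero of finite order $r$ at $\lv$, the $r$-th derivative of that integral would diverge logarithmically there. So $\omega_0$ vanishes to infinite order.
\end{proof}

\begin{proposition}\label{reg}
If $\mathcal S$ has finite codimension in $\mathcal X$, then $\beta\in\G_0^{\lambda-}$.
\end{proposition}

\begin{proof}
Given an open subinterval of $I$, the space $\mathcal S$ contains a nonzero $e^{iz}\omega_0$ with $\omega_0$ compactly supported in it. So $\beta$ is flat, by Theorem \ref{T3}(i).

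{\bf Step 1} Let $d=(v-\lv)(\uv-v)$. Let $\mathcal P$ be the space of smooth $u$ that vanish at the walls and satisfy $\Delta_1u,\,\beta u\in\G^{\lambda-}$. We show that for some $u\in\mathcal P$ the function $w:=u/d$ has no zero in $I$.

If $e^{iz}\omega_0\in\mathcal S$ and $\theta\in C_c^\infty(0,\infty)$, then $u=\int\theta\psi\,d\tau$ belongs to $\mathcal P$. Indeed, $\Delta_1u=\int\theta\omega\,d\tau$ and $\beta u=\int(v\theta+i\theta')\omega\,d\tau$. By Lemma \ref{UC} we can arrange that $u/d\ne0$ at a given wall.

Given an interior point $v_1$, take $\omega_0$ supported in $(v_1,\uv)$. If $\psi(\cdot,v_1)\equiv0$, then $\omega$ solves the Dirichlet problem on $[\lv,v_1]$ with zero data. So $\psi$ vanishes there, contrary to Lemma \ref{UC}. Thus we can also arrange $u(v_1)\neq0$.

By compactness there are $u_1,\dots,u_N\in\mathcal P$ such that the $u_j/d$ have no common zero. The coefficient vectors in $\C^N$ for which the linear combination has a zero form a smooth one-parameter family of complex hyperplanes, hence a null set. This gives $u$.

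{\bf Step 2} Put $Z_n:=1+\|\beta^{(n)}\|_{L^\infty}+\|u^{(n+2)}\|_{L^\infty}$, with derivatives in $v$. For $j\ge1$ the $j$-th derivatives of $w$, $u'$ and $B^2$ are bounded by $CZ_{j-1}$. By Lemma \ref{alg}(iii), both $w\beta$ and $B^2u''+u'\beta-u$ lie in $\G^{\lambda-}$. Differentiate them $n$ times and solve for $\beta^{(n)}$ and $u^{(n+2)}$. For every $R>R_0:=(\lambda s)^{-1/s}$ we get
\[
Z_n\le C_RR^n(n!)^{1/s}+C\sum_{j=1}^n\binom njZ_{j-1}Z_{n-j},\qquad n\geq1.
\]
Let $z_n=Z_n/(n!)^{1/s}$ and $\sigma=1/s-1$. After division by $(n!)^{1/s}$, the coefficient of $z_{j-1}z_{n-j}$ is at most $Cn^{-\sigma}\binom{n-1}{j-1}^{-\sigma}$. Hence
\begin{equation}\label{rec}
z_n\le C_RR^n+Cn^{-\sigma}\sum_{0\le l\le(n-1)/2}2^{-\sigma l}z_lz_{n-1-l}.
\end{equation}

Induction gives $z_n\le C'R_1^n$ if first $C'$ and then $R_1$ are chosen large. So $R_*:=\limsup z_n^{1/n}$ is finite. Suppose $R_*>R_0$, and choose $R$ with $\max\{R_0,2^{-\sigma}R_*\}<R<R_*$. Then $\sum_l2^{-\sigma l}R^{-l}z_l<\infty$, and \eqref{rec} gives
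\[
R^{-n}z_n\le C+Cn^{-\sigma}\max_{j<n}R^{-j}z_j.
\]
So $R^{-n}z_n$ is bounded, which contradicts $R<R_*$. Therefore $R_*\le R_0$, and $\beta\in\G^{\lambda-}$.
\end{proof}

\section{Shear flows with a prescribed dispersion function}\label{inv}

Let $J=[-1,1]$. Call $F$ \emph{admissible} if it is holomorphic in $\C_+$, continuous on $\overline{\C_+}$, tends to $1$ at infinity, and $\im F|_\R$ is the extension by zero of a function in $\G_0^\lambda(J)$.

\begin{proposition}\label{presc}
Let $F$ be admissible. For every small $\delta>0$ there is a flow $b$ with $b''\in C_c^\infty(0,1)$, $\beta\in\G_0^\lambda$ and $|\delta b'-1|\lesssim\delta$, such that $D_1=F$.
\end{proposition}

\begin{proof}
{\bf Step 1} Let $\mathcal B$ be a small closed ball about $0$ in the real space $\G_0^\lambda(J)$. It is a compact convex subset of $C(J)$, on which uniform and $C^\infty$ convergence agree. For $q\in\mathcal B$, extended by zero, define
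\[
p(v):=1+\int_{-1}^vq,\qquad Y(v):=\int_{-1}^vp,\qquad U:=Y^{-1},\qquad b(y):=U\Big(\frac{y-1/2}\delta\Big).
\]
If the ball is small, then $1/2\le p\le2$. By Lemma \ref{alg}(i) and a Neumann series, $U''\circ Y=-q/p^3$ is bounded in $\G_0^\lambda(J)$. Put $Y_1:=Y(1)\le4$. Then $b''$ is supported in $[\frac12,\frac12+\delta Y_1]$. All bounds below are uniform in $q$.

{\bf Step 2} Let $\mathsf T(c,\kappa)$ be the matrix that takes $(u,u')(0)$ to $(u,u')(Y_1)$ for solutions of the Rayleigh equation of $U$ with wave number $\kappa\in\C$. In this step $V$ and $L^0$ refer to $U$ and $\kappa$ on $[0,Y_1]$. The two fundamental solutions are $e+V(L^0-c)^{-1}(U''e)$, with $e=\cosh\kappa Y$ and $e=\kappa^{-1}\sinh\kappa Y$. As in \eqref{D},
\[
\mathsf T(c,\kappa)=\mathsf T_\infty(\kappa)+\widehat{\mathsf K}(c,\kappa).
\]
Here $\mathsf T_\infty$ is real for real $\kappa$, and the columns of $\mathsf K(\tau,\kappa)$ are the Cauchy data of $iVe^{-i\tau L^0}(U''e)$ at $Y_1$.

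For $|\kappa|=1$, Proposition \ref{key}(b) and Lemma \ref{alg} give $\|\mathsf K(\cdot,\kappa)\|_{L^2_\lambda}\lesssim1$. For each $\tau$, $\mathsf K$ is entire in $\kappa$. By Cauchy's formula, $\|\mathsf K(\cdot,0)\|_{L^2_\lambda}\lesssim1$ and $\|\mathsf K(\cdot,\delta)-\mathsf K(\cdot,0)\|_{L^2_\lambda}\lesssim\delta$. In view of \eqref{Pl}, as functions of $c\in J$,
\begin{equation}\label{Tb}
\|\im\mathsf T(\cdot,0)\|_\lambda\lesssim1,\qquad\|\im\mathsf T(\cdot,\delta)-\im\mathsf T(\cdot,0)\|_\lambda\lesssim\delta .
\end{equation}
These imaginary parts are flat, since they are smooth on $\R$ and vanish off $J$.

For $\kappa=0$ the solution with Cauchy data $(1,0)$ satisfies $(U-c)u'-U'u\equiv-1$. Integrating,
\[
\frac{u(Y_1)}{1-c}=\frac1{-1-c}-\int_J\frac{p\,dv}{(v-c)^2}=\frac{p(1)}{1-c}-\int_J\frac{q\,dv}{v-c}.
\]
Since $U'(Y_1)=1/p(1)$, it follows that
\begin{equation}\label{T21}
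\mathsf T_{21}(c,0)=u'(Y_1)=-\frac1{p(1)}\int_J\frac{q\,dv}{v-c},\qquad\im\mathsf T_{21}(\cdot,0)=-\frac{\pi q}{p(1)}\quad\text{on }\R .
\end{equation}

{\bf Step 3} Let $D^q$ be the dispersion function of $b$ for $k=1$, and let $r=\frac12-\delta Y_1$. Solving \eqref{Ray} explicitly outside the layer gives
\[
\delta\sinh(1)\,D^q(c)=(\delta\cosh r,\ \sinh r)\,\mathsf T(c,\delta)\begin{pmatrix}\sinh\frac12\\ \delta\cosh\frac12\end{pmatrix}.
\]
Let $\gamma=\sinh(1)/(\pi\sinh^2\frac12)$. By \eqref{Tb} and \eqref{T21}, $\|q+\gamma\delta p(1)\im D^q\|_\lambda\lesssim\delta$. Thus the map
\[
q\mapsto q+\gamma\delta p(1)\,(\im D^q-\im F)
\]
takes $\mathcal B$ into a ball of radius $C\delta$ in $\G_0^\lambda(J)$, and so into $\mathcal B$. It is continuous in $C(J)$ by Lemma \ref{Phi}. Schauder's theorem gives a fixed point, with $\|q\|_\lambda\lesssim\delta$. For this $q$ the function $D^q-F$ is real on $\R$ and tends to zero at infinity. By reflection and Liouville's theorem it vanishes. Finally $\delta b'=1/p=1+O(\delta)$.
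\end{proof}

\begin{remark}\label{mult}
Let $\theta\in\G_0^\lambda(J)$ be real and odd with $\int\theta(v)v^{-1}dv=-1$. Then $(1+\int\theta(v)(v-c)^{-1}dv)^m$ is admissible. By Lemma \ref{zeros}(b), the corresponding flow has an embedded eigenvalue of multiplicity at least $m$. This works for every $s\in(0,1)$.
\end{remark}

\begin{lemma}\label{inf}
If $s<1/2$, some admissible function has infinitely many zeros in $\C_+$.
\end{lemma}

\begin{proof}
Choose $\alpha\in(0,1)$ with $s':=\alpha/(1+\alpha)>s$. In this proof, Gevrey means that the $n$-th derivative is locally bounded by $C^{n+1}(n!)^{1/s'}$. Let $\chi\ge0$ be an even Gevrey cutoff, supported in $(-1,1)$ and equal to $1$ near $0$. For small $\epsilon>0$ set
\[
H(c):=\int_\R\frac{\chi(v)\operatorname{sgn}(v)|v|^{-\alpha}}{v-c}\,dv,\qquad F:=e^{-H}\cos(\epsilon H).
\]
Without $\chi$ the integral equals $C_\alpha(-ic)^{-\alpha}$ with $C_\alpha>0$, as one sees on the imaginary axis. The difference is holomorphic near $0$. Also $H(i\eta)$ is real and tends to $+\infty$ as $\eta\to0+$. So $F$ has infinitely many zeros $i\eta$. Clearly $F\to1$ at infinity, and $F$ is real on $\R\setminus J$. It remains to show that $F$ has Gevrey boundary values.

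Near a point $c\ne0$, split the density into a compactly supported Gevrey function and a function vanishing near $c$. The Cauchy transform acts on the first as a bounded Fourier multiplier, and the second gives a holomorphic function. So $H$ and $F$ are Gevrey near $c$.

Near $0$, the function $F=\frac12\sum_\pm e^{-(1\pm i\epsilon)H}$ continues to the sector $|\arg(-ic)|\le\frac\pi2+\epsilon$. Since $\alpha<1$, it is bounded there by $C\exp(-|c|^{-\alpha}/C)$ if $\epsilon$ is small. For small real $c\ne0$, Cauchy's estimates give
\[
|F^{(n)}(c)|\le C^{n+1}n!\,|c|^{-n}e^{-|c|^{-\alpha}/C}\le C_1^{n+1}(n!)^{1+1/\alpha}.
\]
All derivatives tend to zero at $0$, and $1+1/\alpha=1/s'$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
We always have $\mathcal E\cap\mathcal S=\{0\}$. Indeed, for data in $\mathcal S$ the vorticity tends weakly to zero. For data in $\mathcal E$ it stays in a finite dimensional invariant space on which all eigenvalues of the generator have nonnegative real part.

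If $\mathcal S$ has finite codimension, then $\beta\in\G_0^{\lambda-}$ by Proposition \ref{reg}. Lemma \ref{zeros}(a) gives $\mathcal E\subset\mathcal X$, and so $\dim\mathcal E<\infty$.

Conversely, let $\beta\in\G_0^{\lambda-}$ and $N:=2\sum_{1\le k<k_0}N_k$. Negative modes are handled by complex conjugation, which accounts for the factor $2$. By Lemma \ref{zeros}, $\mathcal E\subset\mathcal X$ and $N\le\dim\mathcal E$. Moreover $N<\infty$ if $s\ge1/2$. So in both (i) and (ii) we may assume $N<\infty$.

Let $\mathcal S'\subset\mathcal X$ be defined by the $N$ vanishing conditions of Lemma \ref{scalar} on the modes $|k|<k_0$, and let $f_0\in\mathcal S'$. For these modes $\Gamma_-=(0,-\rho)$, and we apply Lemma \ref{scalar} and Proposition \ref{key}(b). For the others we apply Proposition \ref{key}(a). Summing over the modes $\omega_k$,
\[
\sum_{k\ne0}\mathcal N_\mu(\omega_k)^2\lesssim\|f_0\|_{\mu'}^2 .
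\]
Together with \eqref{E2} this proves \eqref{U1}. Convergence in $\G^\mu$ follows by dominated convergence. The identity $t\partial_z=\partial_v-(\partial_v-t\partial_z)$, used twice, turns \eqref{U1} into the bound for $\phi$ in \eqref{U2}. The bound for $f-f_\infty$ then follows from $\partial_tf=\beta\partial_z\phi$.

In particular $\mathcal S'\subset\mathcal S$. Since $\mathcal S'$ has codimension at most $N\le\dim\mathcal E$ and $\mathcal E\cap\mathcal S=\{0\}$, we conclude that $\dim\mathcal E=N$, $\mathcal S=\mathcal S'$ and $\mathcal X=\mathcal E\oplus\mathcal S$.

For the examples in (ii), apply Lemma \ref{inf}, Proposition \ref{presc} and Lemma \ref{zeros}(b) with an exponent in $(s,1/2)$. Then replace $b$ by $\delta(b-b(0))$, which acts on the eigenvalues by an increasing real affine map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If there are no embedded eigenvalues, then by Lemma \ref{zeros} no $D_k$ has a real zero and $N<\infty$. The preceding proof applies with $\mu=\mu'=\lambda$.

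Conversely, suppose that the bound holds on a subspace $\mathcal Y$ of codimension $n_0$, and that some $L_k$, $k\ge1$, has an embedded eigenvalue. After adding a constant to $b$, the eigenvalue is $0=b(y_*)$. By Lemma \ref{zeros}, $0<y_*<1$ and $\int_0^\infty K=-1$. Write $A(\tau)=e^{\lambda\tau^s}$.

{\bf Step 1} Fix a real $u\in\G_0^\lambda$ that is nonzero at $y_*$. Let $r(\tau)=\ell(e^{-i\tau L^0}u)$ for $\tau\in\R$. Then $r(-\tau)=\overline{r(\tau)}$, and $r\in L^1(\R)$ by \eqref{K}. We saw in the proof of Lemma \ref{zeros}(a) that $\Phi(\cdot,1,i\epsilon)$ converges in $C^1$ to a real function. So \eqref{N} and \eqref{pos} give
\[
\int_\R r\,d\tau=2\re\widehat r(0)=\frac{2\pi\,\Phi(y_*,1,0)\,u(y_*)}{e_k(1)\,b'(y_*)}\ne0 .
\]
Fix a subspace $Z\subset C_c^\infty(0,1)$ of dimension $n_0+1$. For $R,T\ge1$ and $\zeta\in Z$ set
\[
\zeta_T(\tau):=\zeta\Big(\frac{\tau-T}R\Big),\qquad\omega_0:=\frac1R\int\zeta_T(\tau)\,e^{i\tau L^0}u\,d\tau .
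\]
We can choose $\zeta$ with $\|\zeta\|_{L^2}=1$ and $e^{ikz}\omega_0\in\mathcal Y$. Then $\rho_0=R^{-1}\zeta_T*r$. Hence, uniformly in $T$ and $\zeta$,
\begin{equation}\label{low}
\int\overline{\zeta_T}\rho_0\,d\tau=\int_\R r(\tau)\int\overline{\zeta(x)}\zeta(x-\tau/R)\,dx\,d\tau\longrightarrow\int_\R r\,d\tau\qquad\text{as }R\to\infty .
\end{equation}

{\bf Step 2} Fix $R$, and let $T$ be large depending on $R$. By Proposition \ref{key}(b) and conjugation, $e^{i\tau L^0}u=e^{i\tau v}(u_\infty+o(1))$ as $\tau\to\infty$, with $u_\infty$ and the error measured in $\G_0^\lambda$. Now \eqref{ML}, \eqref{Pl} and Lemma \ref{alg}(i) give
\[
\|\omega_0\|_\lambda\lesssim R^{-1}\|\zeta_T\|_{L^2_\lambda}+o(A(T))\lesssim R^{-1/2}A(T).
\]
By \eqref{wall}, $\tau^n|\rho(\tau)|\lesssim\|\psi^n(\tau)\|_{H^2_k}$. So \eqref{E2} and the assumed bound imply
\begin{equation}\label{rho}
|\rho(\tau)|\lesssim A(\tau)^{-1}\|f(\tau)\|_\lambda\lesssim R^{-1/2}A(T)/A(\tau).
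\end{equation}

{\bf Step 3} From \eqref{Vol} and $\int K=-1$,
\[
\int\overline{\zeta_T}\rho_0\,d\tau=\int_0^\infty\!\!\int_0^\infty\rho(\tau')K(\tau)\big[\overline{\zeta_T}(\tau+\tau')-\overline{\zeta_T}(\tau')\big]\,d\tau\,d\tau' .
\]
The integrand vanishes unless $\tau+\tau'\ge T$. We use \eqref{rho} and the inequality $A(\tau_1+\tau_2)\le A(\tau_1)A(\tau_2)^\theta$ for $\tau_2\le\tau_1$, where $\theta=2^s-1<1$.

In the region $\tau\le\tau'$ we have $A(T)/A(\tau')\le A(\tau)^\theta$. The bracket has $L^1_{\tau'}$ norm at most $C\tau$. So this region contributes at most $CR^{-1/2}\int\tau A^\theta|K|\,d\tau\lesssim R^{-1/2}$.

In the region $\tau>\tau'$ we have $\tau\ge T/2$ and $A(T)/A(\tau')\le A(\tau)A(\tau')^{\theta-1}$. By Cauchy--Schwarz in $\tau$, the first term of the bracket contributes at most $C\|AK\|_{L^2(T/2,\infty)}$. The second term is supported in $\tau'\ge T$ and contributes at most $CR^{1/2}\|K\|_{L^1(T,\infty)}$. Both tend to zero as $T\to\infty$, since $K\in L^2_\lambda$.

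Thus $|\int\overline{\zeta_T}\rho_0\,d\tau|\lesssim R^{-1/2}$ for large $T$. For large $R$ this contradicts \eqref{low}.
\end{proof}

\appendix
\section{Gevrey spaces}

By Stirling's formula, $m_n^2\approx(2\lambda)^{2n/s}/\Gamma(2n/s+1)$. The Mittag-Leffler function satisfies $\sum_nx^{pn}/\Gamma(pn+1)\approx_pe^x$ for $x\ge0$, $p>0$. Therefore
\begin{equation}\label{ML}
\sum_{n\ge0}m_n^2r^{2n}\approx e^{2\lambda r^s},\qquad r\ge0 .
\end{equation}
By Plancherel's theorem, on any real interval,
\begin{equation}\label{Pl}
\|\widehat u\|_\lambda\lesssim\|u\|_{L^2_\lambda}.
\end{equation}

\begin{lemma}\label{sum}
Let $\alpha,d,E$ be sequences of finite nonnegative numbers. Then $|[\alpha,E]|_\lambda\lesssim|\alpha|_\lambda|E|_\lambda$. If $|\alpha|_\lambda\le R$ and $E_n\le d_n+[\alpha,E]_n$ for all $n\ge0$, then $|E|_\lambda\lesssim_R|d|_\lambda$.
\end{lemma}

\begin{proof}
Let $\sigma=1/s-1>0$. From \eqref{norm},
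\[
\binom njm_n\le\binom nj^{-\sigma}m_jm_{n-j},\qquad m_l\lesssim(l+1)^{1/s}m_{l+1}.
\]
Also $\binom nl\ge\max\{n,2^l\}$ for $1\le l\le n/2$. In $[\alpha,E]_n$ use the first entry of the minimum for $j\le n/2$, and the second otherwise. This gives, for $n\geq1$,
\[
m_n[\alpha,E]_n\le m_n\alpha_nE_0^*+n^{-\sigma/2}\sum_{1\le l\le n/2}2^{-\sigma l/2}\big(m_l\alpha_l^*\,m_{n-l}E_{n-l}+m_lE_l^*\,m_{n-l}\alpha_{n-l}\big).
\]
The first claim follows from Young's inequality.

For the second, the first entry of the minimum and induction give $E_n\le C_{n,R}|d|_\lambda$ for each $n$. Let $S_N^2=\sum_{n\le N}m_n^2E_n^2$ and $n_0\ge4$. For $n_0<n\le N$ we use the displayed bound, in which $m_lE_l^*\lesssim(l+1)^{2/s}S_N$ because $l+2\le N$. We obtain
\[
S_N\le C_{n_0,R}|d|_\lambda+CRn_0^{-\sigma/2}S_N.
\]
Choose $n_0$ large and let $N\to\infty$.
\end{proof}

\begin{lemma}\label{alg}
(i) If $g=g(v)$, then $\|gh\|_\lambda\lesssim\|g\|_\lambda\|h\|_\lambda$.

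(ii) Let $\beta,q,F\in\G^\lambda(I)$, and let $u\in H^2(I)$ solve $\Delta_ku=qu+F$. Then $\|u\|_\lambda\lesssim\|F\|_\lambda+\|u\|_{H^2}$. The constant is uniform when $|k|$, $\|\beta\|_\lambda$, $\|q\|_\lambda$, $B$ and $1/B$ are bounded.

(iii) A smooth $g$ lies in $\G^{\lambda-}(I)$ if and only if
\[
\limsup_{n\to\infty}\big(\|g^{(n)}\|_{L^\infty}/(n!)^{1/s}\big)^{1/n}\le(\lambda s)^{-1/s}.
\]
In that case $g/(v-c)\in\G^{\lambda-}$, provided that $c\notin I$ or $g(c)=0$.
\end{lemma}

\begin{proof}
Part (i) follows from the Leibniz rule, the Sobolev inequality in $v$, and the first claim of Lemma \ref{sum}.

In (ii), $u$ is smooth. Differentiate $B^2u''=(k^2+q)u-\beta u'+F$. With $E_n=\|u^{(n)}\|_{H^2}$ and $\alpha_j=\|\partial_v^j(B^2,\beta,q)\|_{L^2}$, we get $E_n\lesssim\|F^{(n)}\|_{L^2}+E_{n-1}+[\alpha,E]_n$ for $n\ge1$. The term $E_{n-1}$ is absorbed by increasing $\alpha_1$, and Lemma \ref{sum} applies.

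The criterion in (iii) follows from \eqref{norm} and the Sobolev inequality. If $g(c)=0$, then $g(v)/(v-c)=\int_0^1g'(c+\theta(v-c))\,d\theta$ has $n$-th derivative bounded by $\|g^{(n+1)}\|_{L^\infty}$. If $c\notin I$, then $1/(v-c)$ is analytic on $I$ and (i) applies.
\end{proof}

\end{document}
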